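\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dts}{\textsc{DTS}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\mk}[2]{\langle #1,#2\rangle}

\title{Tight Bounds on the Joint Influence of Dimension and Size\\ on Computing Decision Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can we decide whether $n$ labeled examples in $\RR^d$ admit a decision tree with $s$ cuts? Kobourov et al.\ achieved running times $O(n^{2d+1}d)$ and $(s^3d)^s n^{1+o(1)}$, and they excluded $f(d)n^{o(d/\log d)}$ under the Exponential Time Hypothesis (ETH). We give a $(2d+1)^s n^{1+o(1)}$-time algorithm and show that, under the Strong ETH, the optimal running time is $\min\{n^{2d},d^s\}^{1\pm o(1)}$ as $d$ grows, up to an almost linear factor. In particular, the exponent $(2-o(1))d$ is already necessary for trees with $2d\log_d n$ cuts, and this size threshold is asymptotically sharp. For trees with $R$ leaves of one class, we reduce the known factor $(dR)^{O(dR)}$ to $2^{O(dR)}$, which is optimal under the ETH. We also prove that the problem is XALP-complete for parameter~$d$, and that for fixed $d$ and $\eps>0$ a constant-factor approximation takes only $O(n^{1+\eps})$ time.
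\end{abstract}

\section{Introduction}

Decision trees classify points of $\RR^d$ by successive comparisons of single coordinates with thresholds. The fewer comparisons a tree contains, the easier it is to inspect. This motivates \textsc{Minimum Decision Tree Size} (\dts): given a set $E\subseteq\RR^d$ of $n$ examples, each labeled red or blue, and an integer $s$, is there a decision tree with at most $s$ cuts that classifies every example correctly?

Optimizing decision trees has long been known to be NP-hard~\cite{HR}, and \dts\ is W[2]-hard for parameter $s$ when $d$ is unbounded~\cite{OS}. Kobourov, L\"offler, Montecchiani, Pilipczuk, Rutter, Seidel, Sorge, and Wulms~\cite{K} investigated the role of $d$. They solved \dts\ in $O(n^{2d+1}d)$ time, proved W[1]-hardness for parameter $d$, and ruled out $f(d)n^{o(d/\log d)}$ time under the Exponential Time Hypothesis (ETH). Their hard instances need trees of size $n^{\Omega(1)}$. For small trees they obtained running times $(s^3d)^s n^{1+o(1)}$ and $(dR)^{O(dR)}n^{1+o(1)}$, where $R$ bounds the number of red leaves.

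Later algorithms exploit the largest number $D$ of values of a feature and the largest number $\delta$ of features in which two examples of different classes differ. Up to polynomial factors, they run in time $(\delta Ds)^s$~\cite{KKSS}, $(\delta D\log s)^s$~\cite{SKSS}, and $f(s,\delta)$~\cite{EOPS}. Harviainen, Sommer, and Sorge~\cite{HSS} excluded an exponent $o(d)$ for related local-search problems, in which the shape of the tree is prescribed. These results do not tell us how small a tree must be before the cost $n^{\Theta(d)}$ can be avoided. We answer this question for the whole range of sizes.

First, we solve \dts\ in $(2d+1)^s n^{1+o(1)}$ time (Theorem~\ref{thm:size}) and the variant with at most $R$ red leaves in $2^{O(dR)}n^{1+o(1)}$ time (Theorem~\ref{thm:red}). The bases of these exponentials depend neither on the size of the tree nor on $D$.

Second, we prove matching lower bounds (Theorem~\ref{thm:lower}). Consider instances with $s\le\alpha\log_d n$, where $\alpha\ge2$. Under the Strong ETH (SETH), the best possible exponent of $n$ lies between
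\[
(1-o(1))\min\{\alpha,2d\}\qquad\text{and}\qquad(1+o(1))\min\{\alpha,2d\}+1,
\]
where $o(1)$ refers to $d\to\infty$. Thus, running the faster of our algorithm and the dynamic program of~\cite{K} is essentially optimal. In particular, if $a+b<1$, then time $O(d^{as}n^{2bd})$ is impossible in every sufficiently large fixed dimension. The base $2d+1$ is optimal up to a constant factor. Under the ETH alone we exclude $f(d)\,d^{o(s)}n^{o(d)}$ and $f(d)\,2^{o(dR)}n^{o(d)}$ time. The same construction strengthens W[1]-hardness to XALP-completeness (Theorem~\ref{thm:xalp}).

Third, we show that the exponent need not grow with $d$ if we accept an approximation. For fixed $d$ and $k$, the number of leaves can be approximated within a factor $\binom{2d+k-1}{k-1}$ in $O(n^{1+2d/k})$ time (Theorem~\ref{thm:approx}). The case $k=1$ is the exact bound of~\cite{K}, the case $k=2$ gives factor $2d+1$ in $O(n^{d+1})$ time, and large $k$ gives a constant factor in $O(n^{1+\eps})$ time.

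\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $x[i]$ for the $i$th coordinate of $x$. Logarithms are binary unless a base is given. A \emph{cut} $(i,\theta)$ sends a point $x$ left if $x[i]\le\theta$ and right otherwise. A \emph{decision tree} is a rooted binary tree with a cut at every inner node and a class at every leaf. Its \emph{size} is its number of inner nodes. It is a tree \emph{for} $X\subseteq E$ if every example of $X$ reaches a leaf of its own class. Leaves may be empty, so a tree for $X$ is also a tree for every subset of $X$. A set of examples is \emph{uniform} if it contains at most one class. In $R$-\dts\ we are also given $R\ge1$, and the tree may have at most $R$ red leaves.

A \emph{direction} is one of the $2d$ functions $x\mapsto\pm x[i]$. For a direction $\phi$, a \emph{$\phi$-prefix} of $X$ is a set $\{x\in X\mid\phi(x)\le\theta\}$. The prefixes are exactly the sets that one cut can split off. Comparing two coordinates takes constant time. In $n^{1+o(1)}$, the $o(1)$ term depends only on $n$.

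The ETH asserts that, for some $\eta>0$, \textsc{3-SAT} with $N$ variables has no $O(2^{\eta N})$-time algorithm. The SETH asserts that for every $\eta<1$ there is a $k$ such that $k$-\textsc{SAT} has no $O(2^{\eta N})$-time algorithm~\cite{IP,IPZ}. A problem with parameter $k$ and input length $N$ is in XALP if an alternating Turing machine solves it in space $f(k)\log N$ with a computation tree of size $f(k)N^{O(1)}$, for a computable $f$. Hardness refers to parameterized reductions that use $f(k)+O(\log N)$ space. It implies W[$t$]-hardness for every~$t$~\cite{BGJPP}.

\section{Algorithms}

Our exact algorithms use an exchange argument of Ordyniak and Szeider~\cite{OS}, which is also used in~\cite{K}. Fix a direction $\phi$ and budgets for the two subtrees of the root. Suppose that some $\phi$-prefix of $X$ has a tree within the first budget and its complement has a tree within the second. Then the \emph{largest} $\phi$-prefix that has a tree within the first budget works too, because its complement can only be smaller. Binary search finds this prefix with at most $\ell=\lceil\log(n+1)\rceil$ tests.

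We gain by always searching on the side of the \emph{smaller} subtree, in the spirit of the rank argument of Ehrenfeucht and Haussler~\cite{EH}. For the analysis, put $p=\lceil\log(3\ell)\rceil$. We will use that $x^p\le p!\,e^x$ for $x\ge0$ and that $\ell\cdot p!=n^{o(1)}$.

\begin{theorem}\label{thm:size}
\dts\ can be solved in $(2d+1)^s n^{1+o(1)}$ time, for any number of classes.
\end{theorem}

\begin{proof}
The procedure $\textsc{Solve}(X,u)$ decides whether $X$ has a tree of size at most $u$. It accepts if $X$ is uniform. Otherwise it does the following for each direction $\phi$ and each integer $0\le j\le(u-1)/2$. It finds by binary search the largest $\phi$-prefix $P$ of $X$ for which $\textsc{Solve}(P,j)$ accepts, and it accepts if the \emph{remainder call} $\textsc{Solve}(X\setminus P,u-1-j)$ does. If no choice succeeds, it rejects. One subtree of the root always has size at most $(u-1)/2$, so correctness follows by induction from the exchange argument.

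Let $\beta=2d+1$, and let $C(s)$ be the largest total number of calls arising from a call with budget $s$ on at most $n$ examples. A call is \emph{main} if it is reached from the initial one through remainder calls only. A main call with budget $s-v$, where $v\ge1$, is determined by a composition of $v$ and a direction for each part. So there are at most
\[
\sum_{h=1}^v\binom{v-1}{h-1}(2d)^h=2d\,\beta^{v-1}
\]
such calls. Hence there are at most $\beta^s$ main calls, and at most $\beta^{s-u}$ of them have budget $u$. Adding the binary searches that they perform gives
\[
C(s)\le\beta^s+\sum_{u=1}^s\beta^{s-u}\,2d\,\ell\sum_{j\le(u-1)/2}C(j).
\]
Put $A(s)=C(s)/\beta^s$. Since $\sum_{u\ge2j+1}2d\,\beta^{-u}=\beta^{-2j}$ and $\beta\ge3$, we obtain
\begin{equation}\label{eq:A}
A(s)\le1+\ell\sum_{0\le j\le(s-1)/2}3^{-j}A(j).
\end{equation}
By induction, $A(s)\le(s+1)^p$. Indeed, $A(0)=1$, and for $s\ge1$ the right side of~\eqref{eq:A} is at most $1+\frac32\ell\,((s+1)/2)^p\le1+\frac12(s+1)^p\le(s+1)^p$. Substituting this bound back into~\eqref{eq:A} yields
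\[
A(s)\le1+\ell\,p!\sum_{j\ge0}3^{-j}e^{j+1}=O(\ell\,p!)=n^{o(1)}.
\]
Preparing the argument of a call and testing it for uniformity takes $O(n\log n)$ time.
\end{proof}

We turn to the number of red leaves. If $X$ contains a red example and $F$ is a set of directions, let
\[
X_F=\bigl\{x\in X \bigm| \phi(x)\ge\min\{\phi(y)\mid y\in X\text{ is red}\}\text{ for all }\phi\in F\bigr\}.
\]
We can reduce $X$ to $X_F$ by $|F|$ cuts, each splitting off a blue leaf. The next lemma is a version of the structural observations in~\cite{K}. Its use here is that we need to guess only the set $F$, and not an order of these cuts.

\begin{lemma}\label{lem:trim}
Suppose that $X$ contains a red example and has a tree of size at most $u$ with at most $r$ red leaves.
\begin{enumerate}
\item[(a)] There is a set $F$ of at most $u$ directions such that $X_F$ is entirely red, or $X_F$ has a tree of size at most $u-|F|$ with at most $r$ red leaves and with red leaves on both sides of the root.
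\item[(b)] $X$ has a tree of size at most $(2d+1)(2r-1)<6dr$ with at most $r$ red leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the lowest common ancestor of all red leaves. Every cut above $v$ splits off a prefix, and the half-space that it keeps contains all red examples. Let $F$ consist of the directions of these prefixes. Then every example in $X_F$ reaches $v$, and the subtree at $v$ proves~(a).

For (b), use induction on $r$. If $X_F$ is entirely red, then $2d$ cuts suffice. Otherwise the two subtrees below $v$ have $r_1,r_2\ge1$ red leaves with $r_1+r_2\le r$. Replace each by the tree obtained inductively, or by a blue leaf if it receives no red example. Together with the cuts for $F$ and the cut at $v$, this gives size at most $(2d+1)(1+(2r_1-1)+(2r_2-1))\le(2d+1)(2r-1)$.
\end{proof}

\begin{theorem}\label{thm:red}
$R$-\dts\ can be solved in $4^{dR}(2d)^{O(R)}n^{1+o(1)}=2^{O(dR)}n^{1+o(1)}$ time.
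\end{theorem}

\begin{proof}
The procedure $\textsc{Solve}(X,u,r)$ has a size budget $u$ and a budget $r\ge1$ for red leaves. It rejects if $u<0$, and otherwise accepts if $X$ has no red example. In the remaining case it tries each set $F$ of at most $u$ directions and accepts if $X_F$ is entirely red. For each $F$ it also tries each direction $\phi$ and all integers $1\le j\le r/2$ and $0\le\sigma<6dj$. It finds the largest $\phi$-prefix $P$ of $X_F$ for which $\textsc{Solve}(P,\sigma,j)$ accepts, and it accepts if
\[
\textsc{Solve}(X_F\setminus P,\ u-|F|-1-\sigma,\ r-j)
\]
does. If no choice succeeds, it rejects. Acceptance clearly yields a tree within the budgets. The converse follows by induction from Lemma~\ref{lem:trim}(a), from Lemma~\ref{lem:trim}(b) applied to the side with fewer red leaves, and from the exchange argument.

Measure time in units of $O(dn\log n)$ and let $M=12d^24^d$. The time $C(r)$ of a call satisfies
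\[
C(r)\le M+\sum_{1\le j\le r/2}Mj\bigl(\ell\,C(j)+C(r-j)\bigr).
\]
We claim that $C(r)\le r^p(5M)^r$. By induction, both $\ell\,C(j)$ and $C(r-j)$ are at most $r^p(5M)^{r-j}$, because $\ell\le2^p$ and $2j\le r$. Since $\sum_{j\ge1}j(5M)^{-j}\le2/(5M)$, we get $C(r)\le M+\frac45r^p(5M)^r$, and the claim follows. Thus $C(R)\le p!\,(5eM)^R$.
\end{proof}

For large trees, we speed up the dynamic program over boxes from~\cite{K} by restricting it to coarse grids. Muthukrishnan, Poosala, and Suel~\cite{MPS} used multilevel grids in this way to approximate hierarchical partitions of arrays. Our grids adapt to the data: on entering a thin slab, we recompute quantiles in \emph{all} dimensions. All dimensions then share one budget of $k-1$ refinements.

\begin{theorem}\label{thm:approx}
For fixed $d,k\ge1$ and any number of classes, we can compute in $O(n^{1+2d/k})$ time a tree for $E$ whose number of leaves is at most $\binom{2d+k-1}{k-1}$ times the minimum.
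\end{theorem}

\begin{proof}
Replace coordinates by ranks, keeping ties. Then $E\subseteq[n]^d$, and we may use half-integer thresholds and open boxes inside $(\frac12,n+\frac12)^d$. Let $b=\lceil n^{1/k}\rceil$. For nonempty $X\subseteq E$ and $i\in[d]$, sort $X$ by coordinate $i$ and select every $\lceil|X|/b\rceil$th example. Let $G_i(X)$ consist of $\frac12$, $n+\frac12$, and the thresholds $x[i]\pm\frac12$ for all selected $x$. An \emph{$X$-slab} is the region between two consecutive thresholds of some $G_i(X)$ that are more than one apart. There are $O(b)$ such slabs. Each avoids the examples selected for its dimension, so it contains fewer than $|X|/b$ examples of $X$.

A \emph{chain} of length $j\ge0$ is a sequence $S_1,\dots,S_j$ such that, with $X_0=E$, each $S_h$ is an $X_{h-1}$-slab and $X_h=X_{h-1}\cap S_h$ is nonempty. Necessarily $j\le k-1$, so there are $O(b^{k-1})$ chains. The \emph{grid} of a chain has the thresholds $G_i(X_0)\cup\dots\cup G_i(X_j)$ in dimension $i$. A \emph{state} is a chain together with a box $B$ that lies in all its slabs and has its sides on its grid. Note that $E\cap B=X_j\cap B$.

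The value of a state is $0$ if $E\cap B$ is empty, and $1$ if it is nonempty and uniform. Otherwise it is the minimum over two kinds of options: split $B$ at a grid threshold and add the two values, or extend the chain by a slab containing $B$ and take the value of that state. A minimum over no options is $\infty$. A finite value is the number of nonempty leaves of a corresponding tree for $E\cap B$. We output the tree for the empty chain and the whole box, with empty leaves pruned.

Each chain has $O(b^{2d})$ states with $O(b)$ options each. Whether a box is empty or uniform, and with which class, can be read off from the two parts of any split. For single grid cells we find this by bucketing $X_j$. Each example lies in the last set of at most $d^j$ chains of length $j$, so all sorting and bucketing takes $O(n\log n)$ time. The total is $O(b^{k+2d}+n\log n)=O(n^{1+2d/k})$.

To bound the value, we imitate an optimal tree $T$. We maintain a node $v$ of $T$ and a state whose box $B$ lies in the box of $v$, starting at the root. We stop if $E\cap B$ is empty or $v$ is a leaf. Otherwise let $(i,\theta)$ be the cut at $v$.
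\begin{enumerate}
\item If the cut does not cross $B$, move to the child whose box contains $B$.
\item If it crosses $B$ and lies on the grid, split $B$ there and move to both children.
\item Otherwise, $\theta$ lies inside an $X_j$-slab $S$ of dimension $i$. Split $B$ at those boundaries of $S$ that cross it. The outer parts move to the respective children. If $B\cap S$ contains an example, it stays at $v$ and its chain is extended by $S$; if not, it stops.
\end{enumerate}
Each move descends in $T$ or lengthens the chain, so the process ends, and all final boxes are uniform.

Fix the box $L$ of a leaf of $T$. Call a side of $L$ \emph{exposed} if its hyperplane crosses the current box. We claim that a state with at most $u$ exposed sides and a chain of length $k-1-h$ produces at most $\binom{u+h}{h}$ final boxes inside $L$ that contain examples. We argue by induction from the end of the process. The claim is clear at a stop, and it is inherited if $L$ meets at most one part of $B$.

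Otherwise $L$ is a leaf below $v$, so it lies on one side of the cut. We are therefore in case~3, and $L$ meets $B\cap S$ and exactly one outer part, say the lower one. The upper side of $L$ in dimension $i$ lies above the lower boundary of $S$ and not above $\theta$. Hence it is exposed for $B$ but not for the outer part. The number of final boxes is thus at most
\[
\binom{u-1+h}{h}+\binom{u+h-1}{h-1}=\binom{u+h}{h}.
\]
For $h=0$ the second term is zero, in agreement with the fact that $B\cap S$ then has no examples. Taking $u=2d$ and $h=k-1$ and summing over the leaves of $T$ completes the proof.
\end{proof}

\section{Running-time lower bounds}

We now show that Theorems~\ref{thm:size} and~\ref{thm:red}, together with the $O(n^{2d+1}d)$ algorithm, cannot be substantially improved. In the following theorem the dimension is fixed, so the algorithm and its hidden constants may depend on $d$ arbitrarily.

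\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(i)] Assume the SETH and let $\eps>0$. For all sufficiently large $d$ and every rational $\alpha\in[2,2d]$, \dts\ in $\RR^d$ has no $O(n^{(1-\eps)\alpha})$-time algorithm, even on instances with $s\le\alpha\log_d n$.
\item[(ii)] Assume the SETH and let $c>0$. For all sufficiently large $d$, \dts\ in $\RR^d$ has no $O((d/5)^s n^c)$-time algorithm.
\item[(iii)] Assume the ETH. There is $\gamma>0$ such that, for all sufficiently large $d$, \dts\ in $\RR^d$ has no $O(d^{\gamma s}n^{\gamma d})$-time algorithm and $R$-\dts\ in $\RR^d$ has no $O(2^{\gamma dR}n^{\gamma d})$-time algorithm.
\end{enumerate}
\end{theorem}

\emph{Outline.}
We view a path of cuts as a computation whose registers are the sides of the remaining box. Choosing the dimension of a cut supplies almost $\log d$ nondeterministic bits, and the position of a side stores almost $\log n$ bits. Thus about $2d\log_d n$ cuts suffice to guess and store an assignment to almost $2d\log n$ Boolean variables. We then verify the assignment with only constantly many further cuts. The obstacle is that a smaller box is never harder to classify, so the computation has to be monotone. We first show that \dts\ simulates monotone programs with one cut per step, and then we write such a program for satisfiability.

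\medskip\emph{Monotone programs.}
A program has a finite set of \emph{registers}. Each register $\rho$ is red or blue and has $K_\rho\ge1$ possible \emph{tags} $0,\dots,K_\rho-1$. The program is a sequence of \emph{steps} $1,\dots,s$. Step $t$ writes a tag $\kappa_t$ and a value $v_t\in\{0,\dots,W_t\}$ to a register $\rho(t)$, and it has the color of that register. A \emph{round} is a maximal sequence of consecutive steps of one color. No register is written twice in a round.

Step $t$ reads some previously written registers of the opposite color. Let $I(t)$ be the set of steps that wrote these registers most recently. The step has a \emph{table} $g_t$, which maps each \emph{row} $(\tau_u,w_u)_{u\in I(t)}$ of possible tags and values to a number in $\{-1,0,\dots,W_t\}$. The table is nondecreasing in each value $w_u$, but it may depend on the tags arbitrarily. A \emph{run} chooses all tags freely and computes $v_t=g_t((\kappa_u,v_u)_{u\in I(t)})$ in order. It rejects as soon as $-1$ occurs, and otherwise it is \emph{accepting}.

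Some blue registers with a single tag may be designated as \emph{memory registers}. We require that no step reads two of them and that no round begins by writing one of them.

\begin{lemma}\label{lem:sim}
Consider a program with $s$ steps, $s'$ of them red, and $Z$ table rows in total. Suppose that it has $2m$ memory registers and that its other registers have $m'$ tags in total. We can construct at most $4Z$ examples in $\RR^{m+m'}$ with the following properties. If there is an accepting run, they have a tree of size $s$ with at most $s'+1$ red leaves whose inner nodes form a path. Otherwise they have no tree of size at most~$s$.
\end{lemma}

\begin{proof}
Assign to each pair of a register and one of its tags a \emph{ray}, that is, one half of a coordinate axis. The memory registers use both halves of $m$ axes, and each other ray gets its own axis. We describe a point by a nonnegative coordinate on each ray, with unspecified coordinates equal to zero. This is legitimate if the point is nonzero on at most one memory ray.

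Let $W=\max_tW_t$. For $0\le w\le W+1$, define the \emph{mark}
\[
\mk{t}{w}=(s+1-t)(W+2)-w
\]
of step $t$. Marks are positive integers, and they strictly decrease in the lexicographic order of $(t,w)$. For $0\le v\le W_t$, the cut $(t,\kappa,v)$ crosses the ray $(\rho(t),\kappa)$ at distance $\mk{t}{v}-\frac12$ from the origin. We say that it \emph{removes} the points on its far side. A point with coordinate $\mk{t'}{w}$ on this ray is removed exactly if $(t',w)\le(t,v)$ lexicographically.

For each step $t$ and each row $(\tau_u,w_u)_{u\in I(t)}$ with table entry $g$, create a pair of examples $x,y$. The example $x$ has the color of $t$, and $y$ has the opposite color. Let $t^+$ be the first step of the next round. The coordinates are as follows.
\[
\begin{array}{l|cc}
\text{rays}&x&y\\\hline
\text{all rays of }\rho(t)&\mk{t}{0}&\mk{t}{g+1}\\
\text{the ray }(\rho(u),\tau_u)\text{, for }u\in I(t)&\mk{u}{W+1}&\mk{u}{w_u+1}\\
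\text{the other rays of }\rho(u)\text{, for }u\in I(t)&\mk{u}{W+1}&\mk{u}{0}\\
\text{all rays of }\rho(t^+)&\mk{t^+}{0}&\mk{t^+}{0}
\end{array}
\]
The last line is omitted if $t^+$ does not exist or if step $t$ reads $\rho(t^+)$. For every step $t$, also create a \emph{forcing pair} by the same rule, as if $t$ read no registers and had the table entry $g=W_t$. This gives at most $2(Z+s)\le4Z$ examples. The points created for a blue step are nonzero on only one blue register. Those created for a red step are nonzero on at most one memory register, by our two requirements. So all points are well defined.

$\Rightarrow$: Given an accepting run, apply the cuts $(t,\kappa_t,v_t)$ in order. The points removed by step $t$ go to a leaf with the color of $t$. The last leaf, which contains the origin, gets the color opposite to that of the last round.

Consider a pair $x,y$ created for step $t$. For $u\in I(t)$, the register $\rho(u)$ is not written between $u$ and $t$, so no cut before step $t$ removes $x$. Step $t$ does remove it, and $x$ is classified correctly.

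Among the steps with the color of $t$, only step $t$ and later steps writing $\rho(t)$ can remove $y$. Thus, if $y$ is removed before step $t$, it is classified correctly. Otherwise $\kappa_u=\tau_u$ and $v_u\le w_u$ for all $u\in I(t)$. Monotonicity gives $v_t\le g$, which also holds trivially for a forcing pair. So $y$ survives step $t$, and hence the rest of the round. If $t^+$ exists, it removes $y$, since on every ray of $\rho(t^+)$ the coordinate of $y$ is at least $\mk{t^+}{0}$. If not, $y$ reaches the last leaf. In both cases it is classified correctly.

This argument also shows that a point can be created with both labels only if there is no accepting run. In that event we output instead $s+2$ points on an axis with alternating labels.

$\Leftarrow$: Consider a tree of size at most $s$. Some cut in it separates the forcing pair of step $t$. Since all coordinates are integers, we may assume that this is a cut $(t,\kappa_t,v_t)$ with $0\le v_t\le W_t$. These cuts are distinct for distinct steps, so they are all the cuts of the tree.

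Now take the pair $x,y$ for step $t$ and the row $(\kappa_u,v_u)_{u\in I(t)}$. Wherever their coordinates differ, both are marks of the same step in $I(t)\cup\{t\}$. Hence only the cuts of these steps can separate the pair. For $u\in I(t)$, the cut $(u,\kappa_u,v_u)$ removes neither point. So the cut of step $t$ separates them, which means that
\[
0\le v_t\le g_t\bigl((\kappa_u,v_u)_{u\in I(t)}\bigr).
\]
By monotonicity and induction, the run with tags $\kappa_1,\dots,\kappa_s$ computes a value of at least $v_t$ in every step $t$. It is therefore accepting.
\end{proof}

\emph{Assignments.}
By shifting, we may let the values of a step range over any interval of integers. In the arithmetic operations below, results outside the stated interval are replaced by its nearest endpoint. This keeps the tables monotone and never affects a run. A \emph{counter} is a blue register with one tag. We can assign to a counter any nondecreasing function of blue registers in three steps: compute the function in an auxiliary red register, write $0$ to an auxiliary blue register, and copy the result to the counter. Both auxiliary registers have one tag. The middle step ensures that no round begins with a memory register.

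A pair of registers $(z,\bar z)$ \emph{represents} a number if $z$ holds that number and $\bar z$ holds its negative. Encodings by two opposite orders are standard in hardness proofs for decision trees~\cite{K,HSS}. Here they let us evaluate an \emph{arbitrary} function $h$ of the represented number. Indeed, the function that equals $h(z)$ if $z+\bar z=0$, equals $\max h$ if $z+\bar z>0$, and equals $\min h$ if $z+\bar z<0$ is nondecreasing in both arguments. In the same way, we can reject exactly when the represented number lies in any prescribed set.

\medskip\emph{Guessing.}
Let $K\ge2$ and $q\ge4$. Take red registers $H_1,H_2$ and blue registers $A_1,\dots,A_{q-2}$, each with $K$ tags. After a dummy red step, write $0$ to every $A_j$. Then repeat the following two rounds $L$ times:
\begin{align*}
\text{red:}\quad&H_1\leftarrow K^{q-2}A_1+\tau,\qquad H_2\leftarrow K^{q-2}A_2-\tau;\\
\text{blue:}\quad&A_1\leftarrow K^2H_1+\tau',\qquad A_2\leftarrow K^2H_2-\tau',\qquad A_j\leftarrow0\quad(j\ge3).
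\end{align*}
Here $\tau$ is the number whose base-$K$ digits are the current tags of $A_1,\dots,A_{q-2}$, and $\tau'$ is formed likewise from the tags of $H_1,H_2$. Let $Q=K^{qL}$. We use the range $[0,Q)$ for $A_1,H_1$, the range $(-Q,0]$ for $A_2,H_2$, and $\{0\}$ for the other $A_j$.

At the end, $(A_1,A_2)$ represents the number whose digits are the $qL$ tags that were read. So it always represents a number in $[0,Q)$, and every such number is possible. Two assignments copy it to a pair of counters. A guess takes $qL+O(q)$ steps, of which $2L+O(1)$ are red, and each of its tables has at most $K^qQ^2$ rows.

\medskip\emph{Storing and verifying.}
Storing every number together with its negative would waste half of the memory. We instead keep a single checksum, as in Berger's codes for one-sided errors~\cite{B}, and recover the negatives from it one digit at a time.

\begin{lemma}\label{lem:sat}
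Fix integers $k,m\ge1$, $r,K\ge2$, and $q\ge4$. For every $k$-CNF formula with a sufficiently large number $N$ of variables, there is a program that has an accepting run if and only if the formula is satisfiable. It has $2m$ memory registers, and its other registers have $qK+8$ tags in total. It has
\[
\frac{N}{\log K}+O(1)\text{ steps},\qquad\frac{2N}{q\log K}+O(1)\text{ red steps},\qquad O\bigl(N\,2^{(1+1/r)N/(2m)}\bigr)\text{ rows},
\]
and it can be constructed in $\poly(N)$ time per row.
\end{lemma}

\begin{proof}
Split the variables into $2mr$ blocks of size at most $\lceil N/(2mr)\rceil$, indexed by $i\in[2m]$ and $0\le j<r$. Choose the least $L$ with $Q=K^{qL}\ge2^{\lceil N/(2mr)\rceil}$. A number in $[0,Q)$ encodes a truth assignment to a block by its low-order bits. Let $B=2mQ+1$. We use \emph{long} counters $Y_0,\dots,Y_{2m}$ with range $[0,B^r)$ and five \emph{short} counters $z,\bar z,a,\bar a,P$ with range $[-B,B]$. The memory registers are $Y_1,\dots,Y_{2m}$. The six other counters, the two auxiliary registers, and the guessing registers have $qK+8$ tags in total.

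Initially set $Y_0\leftarrow B^r-1$ and $Y_i\leftarrow0$ for $i\ge1$. For each block $(i,j)$, guess a number $z_{ij}\in[0,Q)$ into $(z,\bar z)$ and execute
\[
Y_i\leftarrow Y_i+B^jz,\qquad Y_0\leftarrow Y_0+B^j\bar z.
\]
Afterwards, digit $j$ of $Y_i$ in base $B$ is $z_{ij}$ for $i\ge1$, and digit $j$ of $Y_0$ is $B-1-\sum_iz_{ij}$. So in each position the digits of $Y_0,\dots,Y_{2m}$ sum to $B-1$.

Let $\lead(Y)=\lfloor Y/B^{r-1}\rfloor$, which is nondecreasing in $Y$. A \emph{sweep} sets $P\leftarrow1-B$ and then executes, for $i=0,\dots,2m$,
\begin{gather*}
z\leftarrow\lead(Y_i),\qquad\bar z\leftarrow P+\sum_{i'>i}\lead(Y_{i'}),\qquad P\leftarrow P+z,\\
Y_i\leftarrow Y_i+B^{r-1}\bar z,\qquad Y_i\leftarrow BY_i+z.
\end{gather*}
The sum is accumulated in $\bar z$ one term at a time. At the start of iteration $i$, the counter $P$ holds $1-B$ plus the leading digits that $Y_0,\dots,Y_{i-1}$ had before the sweep. Hence $\bar z=-z$, and the last two assignments rotate the digits of $Y_i$ by one position. A complete sweep rotates all long counters and so preserves the digit sums. During $r$ sweeps, the pair $(z,\bar z)$ represents each $z_{ij}$ at a known moment, and at the end the long counters are restored.

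To check the clauses, partition the variables into $O(1)$ chunks of size at most $(\log Q)/k$. This is possible because $\log Q=\Theta(N)$. Every clause lies in a union $U$ of at most $k$ chunks. For each of the $O(1)$ such unions we do the following. The guessed truth assignment restricted to $U$, read as a binary number, is less than $Q$. It has the form $\sum_{i,j}h_{ij}(z_{ij})$, where $h_{ij}$ extracts the relevant bits of its block and moves them to their places. Set $a$ and $\bar a$ to zero and perform $r$ sweeps. When $(z,\bar z)$ represents $z_{ij}$, add $h_{ij}(z_{ij})$ to $a$ and $-h_{ij}(z_{ij})$ to $\bar a$. Finally, reject if the truth assignment represented by $(a,\bar a)$ falsifies a clause within $U$. A run is accepting exactly if its guesses satisfy the formula.

The program consists of $2mr$ guesses and $O(1)$ further steps. Since $qL\log K=N/(2mr)+O(1)$, the numbers of steps are as claimed. Outside the guesses, an assignment reads either at most one long and one short counter, or at most three short counters. So no step reads two memory registers, and every table has $O(B^{r+1})$ rows. The bound on the rows follows from $B=O(2^{N/(2mr)})$.
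\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We apply Lemmas~\ref{lem:sat} and~\ref{lem:sim} with $m=d-qK-8$. In each case the choice of $d,q,K,r$ is independent of the clause width $k$, and $N$ is sufficiently large. An instance with $n$ examples is written down in $\poly(N)$ time per table row or example.

(i) We may assume that $\eps<1$ is rational. Take $q=4$, $K=\lfloor d/\log d\rfloor$, and $r=d$. As $d\to\infty$, both $\log d/\log K$ and $(1+1/r)d/m$ tend to $1$. So for large $d$, both $d^s$ and $n^{2d}$ are at most $2^{(1+\eps/2)N}$. Pad the instance to $n=2^{\lceil(1+\eps/2)N/\alpha\rceil}$ examples by adding distinct points close to the origin, labeled like the last leaf. This does not change the answer, and now $d^s\le n^\alpha$. The construction takes $2^{3N/4}\poly(N)$ time, and the hypothetical algorithm takes $O(2^{(1-\eps/2)N})$ time. This holds for every $k$, contradicting the SETH.

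(ii) Take $q=4$, $K=\lfloor0.22d\rfloor$, and $r=2$. For large $d$ we have $m\ge d/10$, so $n\le2^{8N/d}$ and the construction takes $O(2^{8N/d})$ time. Moreover, $(d/5)^sn^c=O(2^{\eta N})$ for
\[
\eta=\frac{\log(d/5)}{\log K}+\frac{8c}{d}=1-\Omega\Bigl(\frac1{\log d}\Bigr)+\frac{8c}{d}.
\]
For large $d$ we have $\eta<1$, again contradicting the SETH.

(iii) With the parameters of (ii), we have $d^s=O(2^{2N})$ and hence $d^{\gamma s}n^{\gamma d}=O(2^{10\gamma N})$. For $R$-\dts, take $K=2$, $q=\lfloor0.44d\rfloor$, and $r=2$, and let $R$ be one more than the number of red steps. Again $n\le2^{8N/d}$, and now $R\le5N/d+O(1)$. Thus $2^{\gamma dR}n^{\gamma d}=O(2^{13\gamma N})$. Either algorithm contradicts the ETH once $13\gamma$ and $8/d$ are smaller than the constant in that hypothesis.
\end{proof}

\emph{Branching programs.}
Allowing the programs to branch gives the exact parameterized complexity for $d$. Here coordinates are integers given in binary.

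\begin{theorem}\label{thm:xalp}
\dts\ parameterized by $d$ is XALP-complete. In particular, it is W[$t$]-hard for every $t$.
\end{theorem}

\begin{proof}
For membership we may assume $s<n$. An alternating machine stores a budget $u$ and a box, whose sides are given by pointers to examples. It accepts if the box is uniform, and otherwise rejects if $u=0$. In the remaining case it guesses a cut and two nonnegative budgets with sum $u-1$, and it branches universally. It stores $O(d)$ pointers and counters, and its computation tree has polynomial size.

For hardness we reduce from \textsc{Tree-Chained Multicolour Clique}, which is XALP-complete for parameter $k$~\cite{BGJPP}. Its input is a binary tree $\mathcal T$, a graph $G$, and disjoint vertex sets $V_{i,1},\dots,V_{i,k}$ for each node $i$ of $\mathcal T$. We must select one vertex from each set so that the vertices selected from any two different sets at equal or adjacent nodes are adjacent in $G$.

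Root $\mathcal T$ and number the vertices of $G$ from $0$. We use guesses with $K=2$, $q=4$, and the least possible $Q\ge|V(G)|$. Each node $i$ gets a block of steps. Unless $i$ is the root, the block first copies $k$ current pairs of counters to $k$ parent pairs. It then guesses $k$ new current pairs and rejects unless the $j$th represents a vertex of $V_{i,j}$, for every $j$. Finally, it checks all required adjacencies among the current vertices, and between current and parent vertices. For pairs $(z,\bar z)$ and $(z',\bar z')$, it does so by testing the number represented by $(Qz+z',Q\bar z+\bar z')$. This needs $O(k)$ tags in total, no memory registers, and tables of polynomial size.

Let the leaves of $\mathcal T$ be $1,\dots,h$ in depth-first order. The blocks on the path to leaf $a$ form a program $\Pi_a$. Append a dummy red step at every second leaf, so that the last rounds of $\Pi_1,\dots,\Pi_h$ alternate in color. Number all $s$ steps of all blocks in depth-first order, and define the marks using these numbers and a common $W$. For each $a$, construct the examples of Lemma~\ref{lem:sim} for $\Pi_a$ and add the origin, labeled like the last leaf. Give all these points the coordinate $a$ in one extra dimension. We ask for a tree of size at most $s+h-1$.

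Given a solution, follow $\mathcal T$ and make the cuts of each block for the corresponding guesses. After a block, separate the children by cuts in the extra dimension, of which there are $h-1$ in total. Apart from these, the points with extra coordinate $a$ encounter only the cuts of an accepting run of $\Pi_a$. So they are classified correctly. As before, we may therefore output a trivial no-instance if some point receives both labels.

Conversely, the $h$ copies of the origin alternate in color and force $h-1$ cuts in the extra dimension. The forcing pairs require one further cut per step, which exhausts the budget. So every step has one well-defined tag. The proof of Lemma~\ref{lem:sim} shows that these tags give an accepting run of every $\Pi_a$. The runs agree on common blocks, and hence their guesses form a solution.

The dimension is $O(k)$. Depth-first numbers and ancestor relations in a tree are computable in logarithmic space, as are the table entries. So the reduction runs in logarithmic space.
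\end{proof}

\section{Conclusion}

Under the SETH, computing a smallest decision tree takes time $\min\{n^{2d},d^s\}^{1\pm o(1)}$ for growing $d$, up to an almost linear factor. A size bound therefore helps exactly until the tree has about $2d\log_d n$ cuts. Under the ETH, the corresponding threshold for the leaves of one class is $R=\Theta(\log n)$.

Our lower bounds are asymptotic in $d$ and do not give the exact exponent in any particular dimension. They also leave the optimal base for parameter $s$ between $d/5$ and $2d+1$. Finally, we have no lower bound matching Theorem~\ref{thm:approx}. We do not know whether a $(1+\eps)$-approximation is possible in $f(d,\eps)\,n^{O(1)}$ time.

\end{document}
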